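\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\br}{\overline\rho}
\newcommand{\bu}{\overline u}
\newcommand{\pa}{\partial}

\begin{document}

\title[Controllability of a compressible fluid-structure model]{Sharp observability and local exact controllability of a compressible fluid-structure model in a 2D channel}
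\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A viscous barotropic fluid fills a periodic channel whose upper wall is a damped Euler--Bernoulli beam. For the linearization around a uniform flow, with a simplified force on the beam, Mitra proved an observability inequality in which the density, the velocity and the beam are all observed on a vertical strip. We remove the observation of the beam, lower that of the velocity to $L^2$, allow the Newtonian force, and determine all measurable sets and all times for which the inequality holds. We then characterize the null controllability of the linearized system by a force acting on the fluid alone. Finally, we prove that the non-linear free boundary system is locally exactly controllable to the uniform flow by such a force. For the simplified model, the two control results exclude one explicit resonance.
\end{abstract}

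\maketitle

\noindent\textbf{Key words.} Observability, local exact controllability, compressible Navier--Stokes, damped beam, fluid-structure, minimal time.

\smallskip
\noindent\textbf{AMS subject classifications.} 76N25, 74F10, 93B05, 93B07, 93C20.

\section{Introduction}

This article continues the study, begun by Mitra \cite{Mit}, of the control of a compressible fluid bounded by an elastic wall. We first describe the non-linear problem and its linearization, and then state our results.

\subsection{Motivation}

\subsubsection{The non-linear model}
Let $\T=\R/\ell\mathbb Z$ with $\ell>0$, and set $\Omega=\T\times(0,1)$ and $\Gamma_j=\T\times\{j\}$ for $j=0,1$. If $\beta(t,x)$ is the displacement of the beam, the fluid occupies
$\Omega_{\beta(t)}=\{(x,z):x\in\T,\ 0<z<1+\beta(t,x)\}$. Fix $\mu>0$, $\nu=\mu'+2\mu>0$, $\br>0$, $a_0>0$ and $\gamma>1$, and write
\[
\LL u=\mu\Delta u+(\mu+\mu')\nabla\dv u,\qquad P(\rho)=a_0(\rho^\gamma-\br^{\,\gamma}),\qquad p=P'(\br),\qquad \kappa=p\br/\nu .
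\]
The density $\rho$, the velocity $u$ and the displacement obey
\begin{equation}\label{NL}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\qquad \rho(\pa_tu+u\cdot\nabla u)-\LL u+\nabla P(\rho)=f&&\text{in }\Omega_{\beta(t)},\\
&u_2=\pa_t\beta+u_1\pa_x\beta\ \text{ on }\{z=1+\beta\},\qquad u_2=0\ \text{ on }\Gamma_0,\\
&\pa_{tt}\beta-\pa_{txx}\beta+\pa_{xxxx}\beta=\mathbb F|_{z=1+\beta}&&\text{on }\T .
\end{aligned}\right.
\end{equation}
The force $f$ is the only control. On the two walls, with unit normal $n$, we impose one of the slip conditions
\begin{equation}\label{slip}
\curl u:=\pa_zu_1-\pa_xu_2=0\quad(a=1),\qquad\text{or}\qquad(\nabla u+\nabla u^T)n\cdot n^\perp=0\quad(a=-1).
\end{equation}
The force on the beam is either the simplified one or the Newtonian one:
\begin{equation}\label{force}
\begin{aligned}
\mathbb F&=P(\rho)-\nu\dv u&&(b=0),\\
\text{or}\quad \mathbb F&=P(\rho)-\big(\mu(\nabla u+\nabla u^T)+\mu'\dv u\,I\big)(-\pa_x\beta,1)^T\cdot e_2&&(b=2\mu).
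\end{aligned}
\end{equation}
The labels $a,b$ will be coefficients of the linearized system. The model of \cite{Mit} is $(a,b)=(1,0)$. The physical model, with Navier's slip condition and the Newtonian stress, is $(a,b)=(-1,2\mu)$.

\subsubsection{The linearized model and its adjoint}
Let $\bu>0$ and $D_t=\pa_t+\bu\pa_x$. Linearizing around the stationary state $(\br,\bu e_1,0)$ gives
\begin{equation}\label{lin}
\left\{\begin{aligned}
&D_tr+\br\dv u=0,\qquad \br D_tu-\LL u+p\nabla r=f\quad\text{in }\Omega,\\
&u_2=D_t\beta\text{ on }\Gamma_1,\qquad u_2=0\text{ on }\Gamma_0,\qquad \pa_zu_1=a\,\pa_xu_2\text{ on }\pa\Omega,\\
&\pa_{tt}\beta-\pa_{txx}\beta+\pa_{xxxx}\beta=F(r,u):=(pr-\nu\dv u+b\,\pa_xu_1)|_{\Gamma_1}.
\end{aligned}\right.
\end{equation}
In the linear results $a$ and $b$ are arbitrary real numbers. With $a^*=1-b/\mu$ and $b^*=\mu(1-a)$, the formal adjoint of \eqref{lin} is
\begin{equation}\label{adj}
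\left\{\begin{aligned}
&-D_t\sigma-p\dv v=0,\qquad -\br D_tv-\LL v-\br\nabla\sigma=0\quad\text{in }\Omega,\\
&v_2=\psi\text{ on }\Gamma_1,\qquad v_2=0\text{ on }\Gamma_0,\qquad \pa_zv_1=a^*\pa_xv_2\text{ on }\pa\Omega,\\
&\pa_{tt}\psi+\pa_{txx}\psi+\pa_{xxxx}\psi=D_t(\nu\dv v+\br\sigma-b^*\pa_xv_1)|_{\Gamma_1}.
\end{aligned}\right.
\end{equation}
We abbreviate $L^2(0,T;Z)$ to $L^2(Z)$, and similarly for other spaces. A \emph{strong solution} of \eqref{adj} is a solution with
\[
\sigma\in C(H^1(\Omega)),\quad v\in L^2(H^2(\Omega))\cap H^1(L^2(\Omega)),\quad \psi\in L^2(H^4(\T))\cap H^2(L^2(\T)).
\]
This class contains the solutions considered in \cite{Mit}.

The main theorem of \cite{Mit} concerns $(a,b)=(1,0)$, the strip $\omega=\omega_1\times(0,1)$ with $\omega_1=\T\setminus[0,d]$, a time $T>d/\bu$, and the length $\ell=d+6\bu T$. It bounds the left side of \eqref{obs} below by a constant times
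\begin{equation}\label{old}
\|\psi\|_{L^2(L^2(\omega_1))}+\|v\|_{L^2(H^2(\omega))\cap H^1(H^1(\omega))}+\|\sigma\|_{L^2(H^1(\omega))}.
\end{equation}
As explained there, the proof does not cover the Newtonian force, and the norms in \eqref{old} are too strong to give a result for \eqref{NL}.

\subsection{Main results: observability and controllability}
Let $T>0$, let $\omega\subset\Omega$ be measurable, and put $\omega_T=(0,T)\times\omega$. We use the geometric condition
\begin{equation}\label{G}\tag{G}
\operatorname*{ess\,inf}_{(x,z)\in\Omega}\ \int_0^T\mathbf 1_\omega(x+\bu t,z)\,dt>0 .
\end{equation}

\begin{thm}\label{thmobs}
Condition \eqref{G} holds if and only if there is $C>0$ such that every strong solution of \eqref{adj} satisfies
\begin{multline}\label{obs}
\|\sigma(0)\|_{H^1(\Omega)}+\|v(0)\|_{H^2(\Omega)}+\|(\psi(0),\pa_t\psi(0))\|_{H^3(\T)\times H^1(\T)}\\
\le C\big(\|v\|_{L^2(\omega_T)}+\|\sigma\|_{L^2(\omega_T)}+\|\nabla\sigma\|_{L^2(\omega_T)}\big).
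\end{multline}
\end{thm}

For the strip $(\T\setminus[0,d])\times(0,1)$, with any $\ell>d$, condition \eqref{G} means $T>d/\bu$. So Theorem \ref{thmobs} contains the inequality of \cite{Mit}, and \eqref{obs} fails for $T\le d/\bu$, including the critical time.

\begin{cor}\label{coruc}
Let $\omega$ be open and satisfy \eqref{G}. If a strong solution of \eqref{adj} has $v=0$ in $\omega_T$, then $v$ and $\psi$ vanish identically and $\sigma$ is constant.
\end{cor}

A force cannot change the total mass. We therefore introduce
\[
\HH=H^1(\Omega)\times L^2(\Omega)^2\times H^2(\T)\times L^2(\T),\quad
\mathfrak m(r,u,\beta,w)=\int_\Omega r+\br\int_\T\beta,\quad \HH_0=\ker\mathfrak m .
\]
There is one further obstruction, which does not occur for the Newtonian force. We call the parameters \emph{resonant} if
\begin{equation}\label{res}
b=0,\qquad \bu^2=\tfrac32\kappa\qquad\text{and}\qquad \sqrt{2\kappa}\in\tfrac{2\pi}{\ell}\mathbb Z .
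\end{equation}

\begin{thm}\label{thmlin}
The following statements are equivalent.
\begin{enumerate}
\item For every initial state $(r,u,\beta,\pa_t\beta)(0)\in\HH_0$ there is $f\in L^2(\omega_T)^2$, extended by zero, such that the mild solution of \eqref{lin} satisfies $(r,u,\beta,\pa_t\beta)(T)=0$.
\item Condition \eqref{G} holds and the parameters are not resonant.
\end{enumerate}
\end{thm}

Our last theorem treats the non-linear problem which motivated \cite{Mit}.

\begin{thm}\label{thmNL}
Consider \eqref{NL} with either condition in \eqref{slip} and either force in \eqref{force}. If the force is the simplified one, assume that the parameters are not resonant. Let $\widetilde\omega\subset\T\times\R$ be an open set which meets the segment $\{(x+\bu t,z):0\le t\le T\}$ for every $(x,z)\in\overline\Omega$. Then there is $\varepsilon>0$ with the following property. Let
\[
\|(\beta_0,\beta_1)\|_{H^4(\T)\times H^2(\T)}+\|(\rho_0-\br,\,u_0-\bu e_1)\|_{H^2(\Omega_{\beta_0})}\le\varepsilon,\qquad \int_{\Omega_{\beta_0}}\rho_0=\br\,|\Omega|,
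\]
with $u_{0,2}=\beta_1+u_{0,1}\pa_x\beta_0$ on $\{z=1+\beta_0\}$ and $u_{0,2}=0$ on $\Gamma_0$. Then there are a square integrable force $f$ supported in $\widetilde\omega$ and a solution of \eqref{NL}--\eqref{force} such that
\[
(\rho,u,\beta,\pa_t\beta)(0)=(\rho_0,u_0,\beta_0,\beta_1),\qquad (\rho,u,\beta,\pa_t\beta)(T)=(\br,\bu e_1,0,0).
\]
The solution is strong: $\beta\in L^2(H^5(\T))\cap H^2(H^1(\T))$, the functions $\rho>0$ and $u$ are continuous up to the boundary, and $\pa_t\rho$, $\nabla\rho$, $\pa_tu$, $\nabla u$, $\nabla^2u$ are square integrable in space and time.
\end{thm}

\begin{remark}
Theorem \ref{thmNL} applies to $\widetilde\omega=(\T\setminus[0,d])\times\R$ whenever $T>d/\bu$. Restriction to $0<x<d$ then gives a trajectory controlled through the two ends of the channel, as envisaged in \cite{Mit}. In that argument $\ell$ is at our disposal, so \eqref{res} can be avoided. We prove the necessity of the geometric condition only for the linear problems, and we do not discuss uniqueness for \eqref{NL}.
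\end{remark}

\subsection{Ideas and strategy}
No Carleman estimate is used. In the frame moving with the flow, the generator of \eqref{lin} is similar to a relatively compact perturbation of a decoupled operator. The main change of unknown is the effective velocity of Haspot \cite{Has}, a relative of the effective viscous flux used in \cite{EGG,Mit}. The coefficients $a$ and $b$ enter the new generator only through the compact part, and this is why the Newtonian force causes no difficulty.

The state space then splits into a hyperbolic part and a parabolic part. We study them separately and recombine them by compactness and uniqueness. This plan is due to Lebeau and Zuazua \cite{LZ}, and was developed for parabolic-transport systems in \cite{BKL,KL}. See \cite{Oli} for a general form of the last step. On the parabolic part we apply the Lebeau--Robbiano method \cite{LR}, in Miller's form \cite{Mil}, in the variable $x$ only. The unobserved components are recovered, frequency by frequency, from time derivatives of the observed ones. The resonance \eqref{res} appears in this computation.

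For Theorem \ref{thmNL} we use the source term method of Liu, Takahashi and Tucsnak \cite{LTT}. That method requires controllability in arbitrarily small time, which is false here. We apply it to the parabolic part and correct the hyperbolic part by a control which stops before time $T$. The fluid is written in Lagrangian coordinates, with the flow normalized at the final time as in \cite{EGG}, while the beam keeps its Eulerian variable. The mismatch between the two variables costs half a derivative, which the smoothing effect of the beam can afford.

\subsection{Related bibliography}
Local exact controllability of compressible viscous flows was proved in \cite{EGGP} in dimension one and in \cite{EGG,Mol} in higher dimension; see also \cite{Tao} for magnetohydrodynamics. In \cite{EGG,Mol} there is no uncontrolled wall. For the linearized one-dimensional system, control through the velocity alone is studied in \cite{CMRR,BKL,KL}. Obstructions in small time are given in \cite{Mai,BKL}.

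For an incompressible fluid bounded by a damped beam, Buffe and Takahashi proved local null controllability with controls on the fluid and on the beam \cite{BT1}. They later removed the second control by a Fourier decomposition \cite{BT2}. A heat-beam system is treated in \cite{BDZ}. These systems have no transport component. Strong solutions for a compressible fluid with Navier conditions on a damped plate are constructed in \cite{BDN}. We know of no control result beyond \cite{Mit} for a compressible fluid bounded by a beam.

\subsection{Outline}
Section \ref{sec2} establishes well posedness and the splitting. Section \ref{sec3} contains the estimates for the two parts. They are combined in Section \ref{sec4} to prove the linear results. Theorem \ref{thmNL} is proved in Section \ref{sec5}. Two auxiliary lemmas are proved in Section \ref{app}.

\section{Well posedness and splitting of the linearized problem}\label{sec2}

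In the linear theory functions are complex valued. For $k\in\frac{2\pi}\ell\mathbb Z$, let $\PP_k$ be the orthogonal projection on the mode $e^{ikx}$. Set $\PP_{\le N}=\sum_{|k|\le N}\PP_k$, $\PP_{>N}=I-\PP_{\le N}$, and
\[
\Lambda=(1-\pa_x^2)^{1/2},\qquad (\cT_tg)(x,z)=g(x+\bu t,z).
\]
The unknown $U=\cT_t(r,u,\beta,D_t\beta)$ turns \eqref{lin} into $U'=AU+B\cT_tf$, where $Bf=(0,f/\br,0,0)$ and
\begin{gather*}
A(r,u,\beta,w)=\big(-\br\dv u,\ \br^{\,-1}(\LL u-p\nabla r),\ w,\ -Q_1w-Q_0\beta+F(r,u)\big),\\
Q_1=-\pa_x^2-2\bu\pa_x,\qquad Q_0=\pa_x^4+\bu\pa_x^3+\bu^2\pa_x^2 .
\end{gather*}
The domain $D(A)$ consists of the elements of $H^1(\Omega)\times H^2(\Omega)^2\times H^4(\T)\times H^2(\T)$ which satisfy $\pa_zu_1=a\pa_xu_2$ on $\pa\Omega$ and
\begin{equation}\label{dir}
u_2=w\text{ on }\Gamma_1,\qquad u_2=0\text{ on }\Gamma_0 .
\end{equation}
The operator $A$ commutes with translations in $x$. Moreover $\mathfrak m\circ A=0$, and $A\mathbf e=0$ for $\mathbf e=(0,0,1,0)$.

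For $u\in L^2(\Omega)^2$, let $\cI u\in H^1(\Omega)$ be the function of mean zero such that $\nabla\cI u$ is the orthogonal projection of $u$ on $\nabla H^1(\Omega)$. The sign $\equiv$ denotes equality up to a compact operator.

\begin{prop}\label{split}
Let $a,b\in\R$ and $\bu\in\R\setminus\{0\}$. Then $A$ generates an analytic semigroup on $\HH$, its graph norm is equivalent to the norm of $H^1\times H^2\times H^4\times H^2$, and
\[
\mathcal V:=[\HH,D(A)]_{1/2}=\{U\in H^1(\Omega)\times H^1(\Omega)^2\times H^3(\T)\times H^1(\T):\eqref{dir}\text{ holds}\}.
\]
There is a decomposition $\HH=\mathbb C\mathbf e\oplus\HH_h\oplus\HH_p$, with $\HH_0=\HH_h\oplus\HH_p$. Its projections $\Pi_h$ and $\Pi_p$ are bounded, commute with $e^{tA}$ and with translations, and have the following properties.
\begin{enumerate}
\item $\HH_h\subset D(A)$, the operator $(A+\kappa)\Pi_h$ is compact, and
\begin{equation}\label{Pih}
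\Pi_h(r,u,\beta,w)\equiv\big(r+\tfrac{\br^2}{\nu}\cI u,0,0,0\big).
\end{equation}
\item $e^{tA}\Pi_p$ is compact for $t>0$, and there are $c,C>0$ such that
\begin{equation}\label{decay}
\|e^{tA}\Pi_p\PP_{>N}\|\le Ce^{-cN^2t}\qquad(N\ge1,\ 0\le t\le T).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Auxiliary operators.} Let $L_0$ be $\LL$ with domain
\[
D(L_0)=\{y\in H^2(\Omega)^2: y_2=\pa_zy_1=0\text{ on }\pa\Omega\}.
\]
Expand $y_1$ in $e^{ikx}\cos j\pi z$ and $y_2$ in $e^{ikx}\sin j\pi z$. This shows that $L_0$ is self-adjoint with compact resolvent, and that its eigenvalues are $-\mu(k^2+j^2\pi^2)$ and $-\nu(k^2+j^2\pi^2)$. Its graph norm is equivalent to the $H^2$ norm, and its form domain is $\{y\in H^1:y_2|_{\pa\Omega}=0\}$.

We have $\LL y=\nu\nabla\dv y+\mu(\pa_z,-\pa_x)\curl y$. If $y\in D(L_0)$, then $\curl y\in H^1_0$ and $\dv y$ has mean zero, so
\begin{equation}\label{IL}
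\cI\LL y=\nu\dv y .
\end{equation}
Let $\langle r\rangle$ be the mean of $r$, and let $\Delta_{\rm N}^{-1}r$ be the mean zero solution of $\Delta\phi=r-\langle r\rangle$, $\pa_z\phi|_{\pa\Omega}=0$. Then $\nabla\Delta_{\rm N}^{-1}$ is bounded from $H^1$ to $D(L_0)$, and $\LL\nabla\Delta_{\rm N}^{-1}r=\nu\nabla r$.

Fix a smooth function $\zeta(z)$ equal to $0$ near $z=0$ and to $1$ near $z=1$, and set
\[
Ew=\zeta(z)e^{-(1-z)\Lambda}w,\qquad \cR w=(aE\Lambda^{-1}\pa_xw,\ Ew).
\]
These operators map $H^{j-1/2}(\T)$ into $H^j(\Omega)$ for all integers $j\ge0$. Hence they are compact from $H^j(\T)$ to $H^j(\Omega)$. The field $u=\cR w$ satisfies the boundary conditions of $D(A)$.

\emph{Step 2. Decoupling.} Define $\mathcal J(r,u,\beta,w)=(\tilde r,y,\beta,w)$ by
\[
y=u-\cR w-\tfrac p\nu\nabla\Delta_{\rm N}^{-1}r,\qquad \tilde r=r+\tfrac{\br^2}\nu\cI y .
\]
As a product of two triangular maps, $\mathcal J$ is an isomorphism of $\HH$. It commutes with translations and maps $D(A)$ onto $\mathcal D=H^1(\Omega)\times D(L_0)\times H^4(\T)\times H^2(\T)$.

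Denote the components of $AU$ and of $\mathcal JAU$ by dots. The map $F:H^1\times H^2\to L^2(\T)$ is compact, since it takes values in $H^{1/2}(\T)$. Up to operators which are compact on $\mathcal D$, Step 1 gives
\begin{align*}
\dot w&\equiv\pa_x^2w-\pa_x^4\beta&&\text{in }L^2(\T),\\
\dot y&=\br^{\,-1}(\LL y+\LL\cR w)-\cR\dot w-\tfrac p\nu\nabla\Delta_{\rm N}^{-1}\dot r\equiv\br^{\,-1}L_0y&&\text{in }L^2(\Omega)^2,\\
\dot{\tilde r}&=-\br\dv(y+\cR w)-\kappa(r-\langle r\rangle)+\tfrac{\br^2}\nu\cI\dot y\equiv-\kappa r\equiv-\kappa\tilde r&&\text{in }H^1(\Omega).
\end{align*}
In the last line $\dv y$ cancels by \eqref{IL}. Thus $\mathcal JA\mathcal J^{-1}=A_d+K$, where $K:\mathcal D\to\HH$ is compact and
\[
A_d(\tilde r,y,\beta,w)=\big(-\kappa\tilde r,\ \br^{\,-1}L_0y,\ w-\langle w\rangle,\ \pa_x^2w-\pa_x^4\beta\big).
\]
The beam block of $A_d$ is zero on the mode $k=0$. On a mode $k\ne0$, in the coordinates $(k^2\beta,w)$, it is $k^2$ times a fixed matrix with eigenvalues $e^{\pm2\pi i/3}$. So $A_d$ is normal for an equivalent translation invariant scalar product. Its last three components have compact resolvent, and their eigenvalues $\lambda'$ on the mode $k$ satisfy, for some $c_0>0$,
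\begin{equation}\label{spec}
\operatorname{Re}\lambda'\le-2c_0k^2,\qquad |\operatorname{Im}\lambda'|\le\sqrt3\,|\operatorname{Re}\lambda'| .
\end{equation}
Hence $A_d$ generates an analytic semigroup. So does its relatively compact perturbation $A_d+K$, with the same domain \cite[Section III.2]{EN}. The formula for $\mathcal V$ follows by applying $\mathcal J^{-1}$ to $[\HH,\mathcal D]_{1/2}$.

\emph{Step 3. The projections.} For $\lambda\ne-\kappa$, the operator $\lambda-A_d-K:\mathcal D\to\HH$ is Fredholm of index zero. By the analytic Fredholm theorem, the spectrum of $A$ is discrete in $\mathbb C\setminus\{-\kappa\}$. Choose $\varrho\in(0,\kappa)$ so that the circle $|\lambda+\kappa|=\varrho$ avoids this spectrum, and so that $-\kappa$ is the only spectral point of $A_d$ in the closed disc.

Let $\Pi_h$ and $\Pi_d$ be the Riesz projections of $A$ and $A_d$ for this circle. Then $(A_d+\kappa)\Pi_d=0$, and $\Pi_d$ is the projection on the first component plus an operator of finite rank. The resolvents of $A_d+K$ and $A_d$ differ by a compact operator. Integrating them over the circle against $1$ and against $\lambda+\kappa$ gives
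\[
\Pi_h\equiv\mathcal J^{-1}\Pi_d\mathcal J,\qquad (A+\kappa)\Pi_h\equiv0 .
\]
On $\HH$ we have $y\equiv u$ and $\mathcal J^{-1}(\tilde r,0,0,0)\equiv(\tilde r,0,0,0)$. This proves (1), with $\HH_h=\operatorname{Ran}\Pi_h$.

The same comparison shows that $(\lambda-A)^{-1}(I-\Pi_h)$ is compact. By analyticity, so is $e^{tA}(I-\Pi_h)$ for $t>0$. Since $0$ lies outside the disc, $\Pi_h\mathbf e=0$ and $\mathfrak m\circ\Pi_h=0$. We put $\HH_p=\HH_0\cap\ker\Pi_h$.

\emph{Step 4. High frequencies.} Let $\Sigma_N=\{\lambda:|\arg(\lambda+c_0N^2)|\le\varphi\}$, where $\varphi>\pi/2$ is fixed close to $\pi/2$. By \eqref{spec}, $|\lambda-\lambda'|\ge c(|\lambda|+|\lambda'|)$ when $\lambda\in\Sigma_N$ and $|k|>N$. For $\lambda\in\Sigma_N$ with $|\lambda+\kappa|\ge\varrho$, the operator $(\lambda-A_d)^{-1}\PP_{>N}$ therefore has norm at most $C$ from $\HH$ to $\mathcal D$, and at most $C/(1+|\lambda|)$ on $\HH$.

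Compactness gives $\|K\PP_{>N}\|_{\mathcal D\to\HH}\to0$. By a Neumann series, the same resolvent bounds hold for $A$ on $\PP_{>N}\HH$ when $N$ is large. Deforming the contour in the Dunford integral, we obtain
\[
e^{tA}\Pi_p\PP_{>N}=\frac1{2\pi i}\int_{\pa\Sigma_N}e^{\lambda t}(\lambda-A)^{-1}\PP_{>N}\,d\lambda .
\]
Since $|\lambda|\ge c_0N^2$ on $\pa\Sigma_N$, the norm is at most $C(N^2t)^{-1}e^{-c_0N^2t}$. This gives \eqref{decay} when $N$ is large and $N^2t\ge1$. In the remaining cases $N^2t$ is bounded and \eqref{decay} is immediate.
\end{proof}

In the original frame the semigroup of \eqref{lin} is $S(t)=\cT_{-t}e^{tA}$, acting on $(r,u,\beta,D_t\beta)$. Mild solutions refer to this semigroup. Passing from $\pa_t\beta$ to $D_t\beta$ is an isomorphism of $\HH_0$.

\section{Estimates for the parabolic and hyperbolic parts}\label{sec3}

\subsection{Two observed systems}
We treat two pairs $(\cA,\cC)$ on $\HH_0$ at the same time.

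\smallskip
\noindent\textbf{Case I.} $\cA$ is the operator $A$ with $(a,b,\bu)$ replaced by $(a^*,b^*,-\bu)$, and $\cC(r,u,\beta,w)=(\nabla r,u)$.

\smallskip
\noindent\textbf{Case II.} The parameters are not resonant, $\cA=A^*$ and $\cC=B^*$. Adjoints are taken in $\HH_0$ with its usual scalar product.

\smallskip
In both cases $\cC$ is bounded with values in a power of $L^2(\Omega)$, and commutes with translations. We set $\cS(t)=\cT_te^{t\cA}$, so that $\cS(t)=S(t)^*$ in Case II.

Proposition \ref{split} gives a splitting $\HH_0=H_h\oplus H_p$, written $\Phi=\Phi^h+\Phi^p$. In Case II we use the adjoint projections. In both cases $\cA+\kappa$ is compact on $H_h$, where $\cS$ extends to a group. On $H_p$ the operator $\cS(t)$ is compact for $t>0$, and \eqref{decay} holds. The next lemma is proved in Section \ref{appK}.

\begin{lem}\label{kalman}
There are $C,m>0$ such that, for all $k$ and all $\Phi\in\PP_k\HH_0\cap\bigcap_jD(\cA^j)$,
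\[
\|\Phi\|\le C(1+|k|)^m\sum_{j=0}^3\|\cC\cA^j\Phi\| .
\]
\end{lem}

\subsection{Localization of the observation}
A bounded operator $M$ on $L^2(\Omega)$ is called \emph{admissible in time $T$} if there are $C>0$ and $T'\in(0,T)$ such that
\begin{align}
\|g\|&\le Ce^{CN}\|Mg\|&&\text{for all }N\ge1\text{ and }g\in\PP_{\le N}L^2(\Omega),\label{M1}\\
\|g\|^2&\le C\int_0^{T'}\|M\cT_tg\|^2dt&&\text{for all }g\in L^2(\Omega).\label{M2}
\end{align}

\begin{lem}\label{adm}
If \eqref{G} holds, then $M=\mathbf 1_\omega$ is admissible in time $T$. If $\chi\in C^\infty(\overline\Omega)$ is nonnegative and $\int_0^T\cT_t\chi\,dt>0$ on $\overline\Omega$, then so is $M=\Lambda^{-1}\chi\Lambda=(\Lambda\chi\Lambda^{-1})^*$.
\end{lem}

\begin{proof}
For every $\tau>0$,
\begin{equation}\label{fub}
\int_0^\tau\|\mathbf 1_\omega\cT_tg\|^2dt=\int_\Omega|\cT_\tau g|^2\Big(\int_0^\tau\mathbf 1_\omega(x+\bu t,z)\,dt\Big)dx\,dz .
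\end{equation}
If the infimum in \eqref{G} is $\delta>0$, this gives \eqref{M2} with $T'=T-\delta/2$. Integrating in $x$ shows that almost every horizontal section $\omega_z$ of $\omega$ has measure at least $\delta\ell/T$.

The Tur\'an--Nazarov inequality \cite{Naz} states that $\sup_\T|g|\le(C/|Z|)^{n-1}\sup_Z|g|$ for a trigonometric polynomial $g$ with $n$ terms and a measurable set $Z\subset\T$. Apply it to $g(\cdot,z)$, with $Z$ the part of $\omega_z$ where $|g|^2$ is at most twice its average over $\omega_z$. Then $|Z|\ge|\omega_z|/2$, and integration in $z$ gives \eqref{M1}.

Now consider the second operator. For $T'$ close to $T$, the smooth function $\chi_1=\int_0^{T'}\cT_{-t}\chi\,dt$ is positive on $\overline\Omega$. So $\int_0^{T'}\cT_{-t}M\cT_t\,dt=\Lambda^{-1}\chi_1\Lambda$ is invertible on $L^2(\Omega)$, which gives \eqref{M2}. For small $\delta>0$, the horizontal sections of $\{\chi\ge\delta\}$ have measure bounded below. Hence, for $g=\PP_{\le N}g$,
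\[
\|\Lambda g\|^2\le Ce^{CN}\|\chi\Lambda g\|^2\le Ce^{CN}\|Mg\|\,\|\Lambda\chi\Lambda g\|\le CNe^{CN}\|Mg\|\,\|\Lambda g\| ,
\]
and \eqref{M1} follows.
\end{proof}

Let $M$ be admissible in time $T$, acting componentwise. For $0<\tau\le T$ we write $\cO_\tau\Phi$ for the function $t\mapsto M\cC\cS(t)\Phi$ in $L^2(0,\tau;L^2(\Omega))$.

\subsection{Observability of the parabolic part}

\begin{prop}\label{par}
There is $C>0$ such that $\|\cS(\tau)\Phi\|\le Ce^{C/\tau}\|\cO_\tau\Phi\|$ for all $\Phi\in H_p$ and $0<\tau\le T$.
\end{prop}

\begin{proof}
It suffices to consider small $\tau$. Let $N\ge1$ and $g(t)=\cC\PP_{\le N}e^{t\cA}\Phi$. Lemma \ref{kalman} and \eqref{decay} give
\[
\|\cS(\tau)\Phi\|\le CN^m\sum_{j=0}^3\|g^{(j)}(\tau)\|+Ce^{-cN^2\tau}\|\Phi\| .
\]
By analyticity, $\|g^{(4)}(t)\|\le C\tau^{-4}\|\Phi\|$ on $[\tau/2,\tau]$. Compare $g$ with its Taylor polynomial of degree three on $[\tau-\delta,\tau]$, where $\delta=\tau e^{-N}$. Equivalence of norms on polynomials yields
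\[
\sum_{j=0}^3\|g^{(j)}(\tau)\|\le C\delta^{-7/2}\|g\|_{L^2(\tau/2,\tau;L^2)}+C\delta\tau^{-4}\|\Phi\| .
\]
For $t\in[\tau/2,\tau]$, estimates \eqref{M1} and \eqref{decay} give
\[
\|g(t)\|=\|\cT_tg(t)\|\le Ce^{CN}\big(\|M\cC\cS(t)\Phi\|+e^{-cN^2\tau/2}\|\Phi\|\big).
\]
Combining the three inequalities, we find $C_1>0$ such that
\[
\|\cS(\tau)\Phi\|\le C\tau^{-4}\Big(e^{C_1N}\|\cO_\tau\Phi\|+\big(e^{C_1N-cN^2\tau/2}+e^{-N/2}\big)\|\Phi\|\Big).
\]
Choose $N=(2C_1+1)/(c\tau)$. There are then $c_1,c_2>0$ such that, for small $\tau$,
\[
\|\cS(\tau)\Phi\|^2\le e^{c_1/\tau}\|\cO_\tau\Phi\|^2+e^{-c_2/\tau}\|\Phi\|^2 .
\]
Put $\alpha=c_1/(c_1+c_2)$, $t_j=\alpha^j\tau$ and $\tau_j=t_j-t_{j+1}$. Apply the last inequality to $\cS(t_{j+1})\Phi$ with time $\tau_j$:
\[
e^{-c_1/\tau_j}\|\cS(t_j)\Phi\|^2-e^{-c_1/\tau_{j+1}}\|\cS(t_{j+1})\Phi\|^2\le\int_{t_{j+1}}^{t_j}\|M\cC\cS(t)\Phi\|^2dt .
\]
Summing over $j\ge0$ proves the proposition.
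\end{proof}

\subsection{Weak observability of the hyperbolic part}
On $H_h$ we have $e^{t(\cA+\kappa)}-I=\int_0^te^{s(\cA+\kappa)}ds\,(\cA+\kappa)$, and $\cA+\kappa$ is compact. Therefore
\begin{equation}\label{transp}
\Phi_n\rightharpoonup0\text{ in }H_h\quad\Longrightarrow\quad\sup_{0\le t\le T}\|\cS(t)\Phi_n-e^{-\kappa t}\cT_t\Phi_n\|\to0 .
\end{equation}

\begin{lem}\label{hyp}
If $\Phi_n\rightharpoonup0$ in $H_h$ and $\cO_{T'}\Phi_n\to0$, then $\Phi_n\to0$.
\end{lem}

\begin{proof}
By \eqref{transp} and \eqref{M2}, $\cC\Phi_n\to0$. In Case I this gives $r_n\to0$ in $H^1$ and $u_n\to0$ in $L^2$. Then $\Phi_n=\Pi_h\Phi_n\to0$ by \eqref{Pih}.

In Case II let $\mathcal G(r,u,\beta,w)=(\nu/\br)\nabla r+\br u$. Formula \eqref{Pih} gives $\Pi_hB\mathcal G\equiv\Pi_h$. Taking adjoints, we get $\Phi_n=\mathcal G^*B^*\Phi_n+o(1)\to0$.
\end{proof}

\section{Observability, unique continuation and null controllability}\label{sec4}

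\subsection{Combining the two parts}

\begin{prop}\label{abstract}
In Cases I and II, let $M$ be admissible in time $T$. For every $\tau\in(0,T]$ there is $C_\tau$ such that $\|\cS(\tau)\Phi\|\le C_\tau\|\cO_T\Phi\|$ for all $\Phi\in\HH_0$.
\end{prop}

\begin{proof}
Proposition \ref{par} implies
\begin{equation}\label{half}
\|\cS(\tau)\Phi\|\le C_\tau\big(\|\cO_\tau\Phi\|+\|\Phi^h\|\big).
\end{equation}
It therefore suffices to prove $\|\Phi^h\|\le C\|\cO_T\Phi\|$. Let $T_1\in(T',T]$.

\emph{Step 1. If $(\Phi_n^h)$ is bounded and $\cO_{T_1}\Phi_n\to0$, then $(\Phi_n^h)$ has a convergent subsequence.}
Let $\tau=T_1-T'$. By \eqref{half}, $\cS(\tau/2)\Phi_n^p$ is bounded. After extraction, $\cS(\tau)\Phi_n^p$ converges strongly by compactness, and $\Psi_n=\cS(\tau)\Phi_n^h$ has a weak limit $\Psi$. Since $\cO_{T'}\cS(\tau)\Phi_n\to0$, the sequence $\cO_{T'}\Psi_n$ converges strongly, necessarily to $\cO_{T'}\Psi$. Lemma \ref{hyp} gives $\Psi_n\to\Psi$. The claim follows because $\cS(\tau)$ is invertible on $H_h$.

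\emph{Step 2. $\cO_{T_1}$ is injective.}
By Step 1, the hyperbolic parts of the elements of $\ker\cO_{T_1}$ form a finite-dimensional space. By \eqref{half} with $\tau\to0$, the map $\Phi\mapsto\Phi^h$ is injective on this kernel. So $\dim\ker\cO_t$ is finite and nonincreasing for $t>T'$. Choose $T'<T_2<T_3\le T_1$ with $\ker\cO_{T_2}=\ker\cO_{T_3}$. This space contains $\ker\cO_{T_1}$. It is invariant under $\cS(t)$ for $t\le T_3-T_2$, hence for all $t$.

If it were nonzero, it would contain some $\Phi\ne0$ with $\cS(t)\Phi=e^{\lambda t}\Phi$ and $M\cC\Phi=0$. Then $\cA\PP_k\Phi=(\lambda-i\bu k)\PP_k\Phi$ for every $k$. As $\cA$ generates an analytic semigroup, $\lambda-i\bu k$ is in its resolvent set for large $|k|$. Thus $\Phi$ has finitely many modes, and \eqref{M1} gives $\cC\Phi=0$. Lemma \ref{kalman} now gives $\PP_k\Phi=0$ for all $k$, a contradiction.

\emph{Step 3. Conclusion.} Suppose that $\|\Phi_n^h\|=1$ and $\cO_T\Phi_n\to0$, and fix $\tau\in(0,T-T')$. By \eqref{half} and Step 1, we may assume that $\cS(\tau)\Phi_n\rightharpoonup\Psi$ and that $\Phi_n^h$ converges strongly. Then $\Psi^h\ne0$ and $\cO_{T-\tau}\Psi=0$, contrary to Step 2.
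\end{proof}

\subsection{Proof of Theorem \ref{thmobs}}\label{proofobs}
\emph{Step 1. Reduction to Case I.} In this subsection $F,Q_0,Q_1$ have the parameters $(a^*,b^*,-\bu)$. Given a strong solution of \eqref{adj}, set
\begin{equation}\label{change}
(r,u,w)(t)=\cT_{-t}\Big(-\frac\br p(\sigma-\sigma_*),\,v,\,\psi\Big)(T-t),\qquad \beta(t)=\beta_*+\int_0^tw ,
\end{equation}
where the constant $\sigma_*$ and the function $\beta_*\in H^4(\T)$ are to be chosen. Then $U=(r,u,\beta,w)$ satisfies the boundary conditions and the first three equations of $U'=\cA U$. The last equation of \eqref{adj} says that
\[
\pa_tw+Q_1w+Q_0\beta-F(r,u)\in L^2(L^2(\T))
\]
is independent of $t$. Choose $\sigma_*$ to make its mean zero. The symbol of $Q_0$ does not vanish for $k\ne0$, so $Q_0$ maps $H^4(\T)$ onto the mean zero functions of $L^2(\T)$. We can thus choose $\beta_*$ to make the whole expression zero, and then adjust the mean of $\beta_*$ so that $\mathfrak m(U(0))=0$.

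Now $U\in L^2(D(\cA))\cap H^1(\HH_0)$ solves $U'=\cA U$, so $U(t)=e^{t\cA}U(0)$. Conversely, every $U(0)\in H_h$ gives a strong solution of \eqref{adj} through \eqref{change} with $\sigma_*=0$.

\emph{Step 2. Sufficiency of \eqref{G}.} Proposition \ref{abstract} with $M=\mathbf 1_\omega$, followed by analytic smoothing, gives
\[
\sup_{T/2\le t\le T}\|U(t)\|_{D(\cA^2)}\le C\|U(T/4)\|\le C\|(\nabla\sigma,v)\|_{L^2(\omega_T)} .
\]
The left side controls $r$ in $H^1$ and $u$ in $H^2$. It also controls $(w,\pa_tw)$ in $H^4\times H^2$, since these are components of $\cA U$. Finally, integrating $\sigma_*=\sigma(T-t)+(p/\br)\cT_tr(t)$ over $(T/2,T)\times\omega$ bounds $|\sigma_*|$ by the right side of \eqref{obs}. Taking $t=T$ in \eqref{change} gives \eqref{obs}.

\emph{Step 3. Necessity of \eqref{G}.} Let $\phi\in C^\infty(\overline\Omega)$ be a trigonometric polynomial in $x$. For large $k$ put
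\begin{equation}\label{Uk}
r_k=(ik)^{-1}e^{ikx}\phi,\qquad U_k=(r_k,0,0,0)\in\HH_0 .
\end{equation}
As $k\to\infty$ we have $U_k\rightharpoonup0$, while $r_k\to0$ and $\nabla r_k-e^{ikx}\phi\, e_1\to0$ in $L^2$. By \eqref{Pih}, $\Pi_hU_k=U_k+o(1)$. Apply \eqref{obs} to the solution with $U(0)=\Pi_hU_k$ and use \eqref{transp}. In the limit,
\begin{equation}\label{nec}
\|\phi\|^2\le C\int_0^T\|\mathbf 1_\omega\cT_t\phi\|^2dt ,
\end{equation}
with $C$ independent of $\phi$. By density this holds for all $\phi\in L^2(\Omega)$, and \eqref{fub} gives \eqref{G}.\qed

\subsection{Proof of Corollary \ref{coruc}}
The equation for $v$ gives $\nabla\sigma=0$ in $\omega_T$. Hence $\cO_TU(0)=0$ for the function $U$ in \eqref{change}. Proposition \ref{abstract} gives $U=0$, that is, $(\sigma,v,\psi)=(\sigma_*,0,0)$.\qed

\subsection{Proof of Theorem \ref{thmlin}}
By duality \cite[Section 11.2]{TW}, statement (1) is equivalent to
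\begin{equation}\label{dual}
\|S(T)^*\Phi\|\le C\|\mathbf 1_\omega B^*S(\cdot)^*\Phi\|_{L^2(L^2(\Omega))}\qquad(\Phi\in\HH_0).
\end{equation}
So (2) implies (1), by Proposition \ref{abstract} in Case II.

Conversely, assume (1). Remark \ref{remres} below shows that the parameters are not resonant. With $U_k$ as in \eqref{Uk}, let $\Phi_k=\Pi_h^*U_k\rightharpoonup0$. Since $\Pi_hBf\equiv((\br/\nu)\cI f,0,0,0)$, we have $B^*\Phi_k=(\br/\nu)\nabla r_k+o(1)$ in $L^2$. Insert $\Phi_k$ in \eqref{dual} and bound the left side from below by $c\|B^*S(T)^*\Phi_k\|$. Using \eqref{transp} we obtain \eqref{nec}, hence \eqref{G}.\qed

\section{Local exact controllability of the non-linear system}\label{sec5}

We work under the assumptions of Theorem \ref{thmNL}. By compactness of $\overline\Omega$, there is a nonnegative $\chi\in C_c^\infty(\widetilde\omega)$ with $\int_0^T\cT_t\chi\,dt>0$ on $\overline\Omega$. We use Case II with $M=\Lambda^{-1}\chi\Lambda$, and the weight
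\[
\theta(t)=\exp\big(-(T-t)^{-2}\big).
\]
If $Z$ is a space of functions of time, $\theta^sZ$ has the norm $\|\theta^{-s}\cdot\|_Z$. Since $\theta'/\theta=-2(T-t)^{-3}$, differentiating the weight costs an arbitrarily small power of $\theta$.

\subsection{Controllability with a source term}

\begin{lem}\label{source}
Let $U_0\in\HH$ and $G\in\theta^{5/4}L^2(\HH)$ satisfy $\mathfrak m(U_0)+\int_0^T\mathfrak m(G)\,dt=0$. There is a control $g\in\theta^{9/8}L^2(L^2(\Omega)^2)$ such that
\[
U(t)=S(t)U_0+\int_0^tS(t-s)\big(BM^*g(s)+G(s)\big)ds
\]
belongs to $\theta^{9/8}L^2(\HH)$. The map $(U_0,G)\mapsto(g,U)$ can be taken linear and bounded.
\end{lem}

\begin{proof}
By Proposition \ref{par} and duality, the projection of the system on $\HH_p$ is null controllable in every time $\tau\le T$, with cost $Ce^{C/\tau}$. All null controls below are those of minimal norm, so they depend linearly on the state. Normalize the data to have norm at most one.

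Choose $\alpha\in(0,1)$ with $\frac98\alpha^{-4}<\frac54$. Put $t_j=T(1-\alpha^j)$ and
\[
V_0=\Pi_pU_0,\qquad V_{j+1}=\int_{t_j}^{t_{j+1}}S(t_{j+1}-s)\Pi_pG(s)\,ds .
\]
On $(t_j,t_{j+1})$ use the control which steers $V_j$ to zero in the projected system without source. By induction $\Pi_pU(t_j)=V_j$. For $j\ge1$ it follows that
\[
\|g\|_{L^2(t_j,t_{j+1};L^2)}+\sup_{[t_j,t_{j+1}]}\|\Pi_pU\|\le Ce^{C\alpha^{-j}}\theta(t_{j-1})^{5/4}.
\]
On this interval $\theta\ge\theta(t_{j+1})=\theta(t_{j-1})^{\alpha^{-4}}$. After division by $\theta^{9/8}$ the bound is at most $C\exp(C\alpha^{-j}-c\alpha^{-2j})$, which is summable. So $g$ and $\Pi_pU$ have the required decay.

It remains to remove $\Pi_hU(T)$. Write it as $S(T)W$ with $W\in\HH_h$, and fix $T_1\in(T',T)$. The operator $M$ is admissible in time $T_1$. By Proposition \ref{abstract} and duality, some control supported in $(0,T_1)$ steers $W$ to zero at time $T_1$ in the full system without source. Add it to $g$. For $t\ge T_1$ this changes $U(t)$ by $-S(t)W$. Thus $g$ and $\Pi_pU$ are unchanged near $T$, and now $\Pi_hU(T)=0$. The assumption on the data gives $\mathfrak m(U(T))=0$. Since $S$ is a group on $\mathbb C\mathbf e\oplus\HH_h$,
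\[
(I-\Pi_p)U(t)=-\int_t^TS(t-s)(I-\Pi_p)(BM^*g+G)(s)\,ds .
\]
This is $O(\theta(t)^{9/8})$ because $\theta$ is decreasing.
\end{proof}

\subsection{The linear problem with non-homogeneous boundary conditions}
We add one tangential derivative to the spaces of Section \ref{sec2}. Let
\[
Y^j=\Lambda^{-1}H^j(\Omega)=\{g\in H^j(\Omega):\pa_xg\in H^j(\Omega)\},\qquad j=0,1,2 .
\]
We have $Y^0=H^1(\T;L^2(0,1))$ and $Y^1\subset H^1(\T;H^1(0,1))\subset C^{1/2}(\overline\Omega)$. Hence $Y^1\cdot Y^0\subset Y^0$, and by the Leibniz rule $Y^1$ and $Y^2$ are Banach algebras. For $j=1,2$, traces of elements of $Y^j$ lie in $H^{j+1/2}(\T)$. For $j=0,1,2$, the operator $E$ maps $H^{j+1/2}(\T)$ into $Y^j$. Set
\begin{gather*}
\mathbb U=L^2(Y^2)\cap H^1(Y^0),\qquad \mathbb W=L^2(Y^1)\cap H^{1/2}(Y^0),\\
\mathbb E=H^1(Y^1)\times\mathbb U^2\times\big(L^2(H^5(\T))\cap H^1(H^3(\T))\big)\times\big(L^2(H^3(\T))\cap H^1(H^1(\T))\big).
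\end{gather*}
By interpolation, $\nabla$ maps $\mathbb U$ into $\mathbb W$, and $\mathbb E\subset C(\mathbb E_0)$, where
$\mathbb E_0=Y^1\times(Y^1)^2\times H^4(\T)\times H^2(\T)$.

In the moving frame, consider the problem
\begin{equation}\label{inh}
\left\{\begin{aligned}
&\pa_tr+\br\dv u=0,\qquad \br\pa_tu-\LL u+p\nabla r=f+g_1\quad\text{in }\Omega,\\
&\pa_zu_1-a\pa_xu_2=g_2\text{ on }\pa\Omega,\qquad u_2=w+g_3\text{ on }\Gamma_1,\qquad u_2=0\text{ on }\Gamma_0,\\
&\pa_t\beta=w,\qquad \pa_tw+Q_1w+Q_0\beta=F(r,u)+g_4,\\
&(r,u,\beta,w)(0)=(r^0+m_0,u^0,\beta^0,w^0).
\end{aligned}\right.
\end{equation}
The constant $m_0$ is an additional unknown, which will vanish at the end of the proof. Let $\mathbb D$ be the Hilbert space of real data
\[
(g_1,g_2,g_3,g_4)\in\theta^{4/3}\big(L^2(Y^0)^2\times\mathbb W\times\mathbb U\times L^2(H^1(\T))\big),\qquad (r^0,u^0,\beta^0,w^0)\in\mathbb E_0,
\]
such that $g_3=0$ and $u_2^0=0$ on $\Gamma_0$, and $u_2^0=w^0+g_3(0)$ on $\Gamma_1$.

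\begin{prop}\label{propinh}
There is a bounded linear map from $\mathbb D$ to $\theta\mathbb E\times L^2(Y^0)^2\times\R$ which assigns to the data a real solution $((r,u,\beta,w),f,m_0)$ of \eqref{inh}, with $\operatorname{supp}f(t)\subset\operatorname{supp}\cT_t\chi$.
\end{prop}

\begin{proof}
We use two facts from \cite[Chapter 4, Section 2]{LM}. The trace maps $L^2(H^1(\Omega))\cap H^{1/2}(L^2(\Omega))$ into $L^2(H^{1/2}(\pa\Omega))\cap H^{1/4}(L^2(\pa\Omega))$. The normal derivative maps $L^2(H^2(\Omega))\cap H^1(L^2(\Omega))$ onto the latter space. Conjugating by $\Lambda$, we obtain a bounded operator $\mathcal E:\mathbb W\to\mathbb U$ with $\pa_z\mathcal Eg=g$ on $\pa\Omega$. Set
\[
l=\Big(\theta^{4/3}\mathcal E\big[\theta^{-4/3}(g_2+a\pa_xg_3)\big],\ g_3\Big)\in\theta^{4/3}\mathbb U^2 .
\]
For $V=\Lambda(r,u-l,\beta,w)$, problem \eqref{inh} reads $V'=AV+B\Lambda f+G$, with $V(0)\in\mathcal V$ and
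\[
G=\Lambda\big(-\br\dv l,\ \br^{\,-1}(g_1+\LL l)-\pa_tl,\ 0,\ g_4+F(0,l)\big)\in\theta^{5/4}L^2(\HH).
\]
Choose $m_0$ so that $\mathfrak m(V(0))+\int_0^T\mathfrak m(G)\,dt=0$. Apply Lemma \ref{source} to $(V(0),\cT_{-t}G)$, and put $f=\cT_t(\chi\Lambda^{-1}g)$. Then $\Lambda f=\cT_tM^*g$, so the mild solution $V$ lies in $\theta^{9/8}L^2(\HH)$.

Consequently $V/\theta$ solves the equation governed by $A$ with initial value in $\mathcal V$ and source
\[
\theta^{-1}(B\Lambda f+G)-\theta'\theta^{-2}V\in L^2(\HH).
\]
For an analytic semigroup on a Hilbert space, such a solution belongs to $L^2(D(A))\cap H^1(\HH)$, with the corresponding estimate \cite[Part II, Chapter 1, Theorem 3.1]{BDDM}. Undoing the change of unknown and taking real parts completes the proof.
\end{proof}

\subsection{Transformation of the problem to a fixed domain}
We stay in the moving frame, and $u$ now denotes the Lagrangian velocity relative to $\bu e_1$. For small $R>0$ let
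\[
\mathbb B_R=\{U=(r,u,\beta,w)\in\theta\mathbb E:\ U\text{ is real},\ \|U\|_{\theta\mathbb E}\le R,\ u_2=0\text{ on }\Gamma_0\}.
\]
For $U\in\mathbb B_R$ define
\[
\eta(t)=-\int_t^Tu\,ds,\qquad X=\mathrm{id}+\eta,\qquad J=\det\nabla X,\qquad h(t,x)=x+\eta_1(t,x,1).
\]
Since $\theta$ is decreasing,
\begin{equation}\label{eta}
\|\eta(t)\|_{Y^2}+\|h(t)-\mathrm{id}\|_{H^{5/2}(\T)}+\|U(t)\|_{\mathbb E_0}\le CR\,\theta(t),\qquad \|\eta\|_{\theta^{2/3}H^1(Y^2)}\le CR .
\end{equation}
As $Y^2\subset C^1(\overline\Omega)$, the maps $X(t)$ and $h(t)$ are $C^1$-close to the identity, and are diffeomorphisms onto their images.

In these coordinates the density is $\br/J$ and the Eulerian velocity gradient is $\mathbb G=\nabla u(\nabla X)^{-1}$. The stress is
\[
\mathbb S=\mu(\mathbb G+\mathbb G^T)+\big(\mu'\operatorname{tr}\mathbb G-P(\br/J)\big)I .
\]
By Piola's identity the momentum equation is $\br\pa_tu=\dv(\mathbb S\operatorname{cof}\nabla X)+f$, where $f$ is $J$ times the Eulerian force. The conditions \eqref{slip} say that
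\begin{equation}\label{Lslip}
\mathbb G_{12}-\mathbb G_{21},\qquad\text{respectively}\qquad(\mathbb G+\mathbb G^T)\pa_xX\cdot(-\pa_xX_2,\pa_xX_1),
\end{equation}
vanishes on $\pa\Omega$. If $X(t)$ maps $\Gamma_1$ onto the beam, then the forces \eqref{force} at the abscissa $h(t,x)$ are the values at $(x,1)$ of
\begin{equation}\label{Lforce}
P(\br/J)-\nu\operatorname{tr}\mathbb G,\qquad\text{respectively}\qquad-\mathbb S\,(-\pa_xX_2/\pa_xX_1,1)^T\cdot e_2 .
\end{equation}

Define $\cN_0$ and $\cN_1$ by
\begin{align*}
\br/J&=\br-\br\dv\eta+\cN_0,\\
\mathbb S\operatorname{cof}\nabla X&=\mu(\nabla u+\nabla u^T)+(\mu'\dv u+p\br\dv\eta)I+\cN_1 .
\end{align*}
Write \eqref{Lslip} as $\pa_zu_1-a\pa_xu_2-\cN_2$, and \eqref{Lforce} as $-p\br\dv\eta-\nu\dv u+b\pa_xu_1+\cN_3$. By Taylor expansion, each entry of $\cN_0,\dots,\cN_3$ is a finite sum of terms
\begin{equation}\label{quad}
\mathcal M(\nabla\eta)\,\pa_i\eta_j\,\xi ,
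\end{equation}
where $\mathcal M$ is analytic near $0$ and $\xi$ is an entry of $\nabla u$ or of $\nabla\eta$. Only $\nabla\eta$ occurs in $\cN_0$. We take as source terms
\begin{equation}\label{gs}
\begin{gathered}
g_1=\dv\cN_1,\qquad g_2=\cN_2,\qquad g_3=E(w\circ h-w)+u_1E\big((\pa_x\beta)\circ h\big),\\
g_4=\big(F(r,u)+\cN_3|_{\Gamma_1}\big)\circ h^{-1}-F(r,u).
\end{gathered}
\end{equation}

Let $\tilde\rho,\tilde u\in H^2(\T\times\R)$ be extensions of $\rho_0-\br$ and $u_0-\bu e_1$, of norm at most $C\varepsilon$. With $u^*=\tilde u\circ X(0)$, we take as initial values
\begin{equation}\label{ini}
\begin{gathered}
r^0=\tilde\rho\circ X(0)-\cN_0(0),\qquad \beta^0=\beta_0,\qquad w^0=\beta_1+\bu\pa_x\beta_0,\\
u^0=u^*+E\big(w^0+(g_3(0)-u^*_2)|_{\Gamma_1}\big)e_2 .
\end{gathered}
\end{equation}

\begin{lem}\label{nonlin}
For small $R$, formulas \eqref{gs} and \eqref{ini} define a weakly sequentially continuous map from $\mathbb B_R$ to $\mathbb D$. Its values have norm at most $C(\varepsilon+R^{3/2})$.
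\end{lem}

\begin{proof}
\emph{The terms \eqref{quad}.} The Banach algebra $H^1(Y^1)$ is contained in $\mathbb W$. It acts by multiplication on $L^2(Y^1)$, $L^2(Y^0)$ and $H^1(Y^0)$, hence on $\mathbb W$. By its power series, $\mathcal M(\nabla\eta)$ is bounded in this algebra. The factor $\theta^{-2/3}\pa_i\eta_j$ is $O(R)$ in $H^1(Y^1)$, and $\theta^{-2/3}\xi$ is $O(R)$ in $\mathbb W$. So every $\cN_i$ is $O(R^2)$ in $\theta^{4/3}\mathbb W$. This bounds $g_1$ and $g_2$.

\emph{The compositions.} We have $\pa_th=u_1|_{\Gamma_1}$. Lemma \ref{comp} and \eqref{eta} give, for almost every $t$,
\begin{align*}
\|w\circ h-w\|_{H^{5/2}}+\|\pa_t(w\circ h-w)\|_{H^{1/2}}&\le C(R\theta)^{1/2}\big(\|w\|_{H^3}+\|\pa_tw\|_{H^1}\big),\\
\|(\pa_x\beta)\circ h\|_{H^{5/2}}&\le C\|\beta\|_{H^4}\le CR\theta,\\
\|\pa_t((\pa_x\beta)\circ h)\|_{H^{1/2}}&\le C\big(\|\pa_t\beta\|_{H^2}+\|\beta\|_{H^3}\big),\\
\|g_4\|_{H^1}&\le C(R\theta)^{1/2}\big(\|r\|_{Y^1}+\|u\|_{Y^2}\big)+C\|\cN_3\|_{Y^1}.
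\end{align*}
The last line bounds $g_4$. Combine the first three with the product rules in $Y^j$ and with $\|u\|_{Y^1}\le CR\theta$. They show that $(g_3,\pa_tg_3)$ is $O(R^{3/2})$ in $\theta^sL^2(Y^2\times Y^0)$ for every $s<3/2$. Taking $s>4/3$ bounds $g_3$ in $\theta^{4/3}\mathbb U$.

\emph{The initial values.} If $\phi\in H^2(\T\times\R)$, then $(\nabla\phi)\circ X(0)\in H^1(\Omega)\subset Y^0$. Since $\nabla X(0)\in Y^1$, the chain rule gives $\|\phi\circ X(0)\|_{Y^1}\le C\|\phi\|_{H^2}$. Also $\cN_0(0)$ and $g_3(0)$ are $O(R^{3/2})$ in $Y^1$. This bounds \eqref{ini}. The compatibility condition on $\Gamma_1$ holds by construction. Those on $\Gamma_0$ hold because $X(0)$ preserves $\Gamma_0$ and $E$ vanishes near it.

\emph{Continuity.} Let $U_n\rightharpoonup U$ in $\mathbb B_R$. The data are bounded in $\mathbb D$, so it suffices to identify their limits as distributions. By the Arzel\`a--Ascoli theorem $\eta_n\to\eta$ in $C(C^1(\overline\Omega))$, and by Rellich's theorem $u_n\to u$ in $L^2(L^2)$. Each term \eqref{quad} is then the product of a uniformly convergent factor and a weakly convergent one. So it converges weakly in $\mathbb W$, and its traces converge weakly as well.

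If $\phi_n\rightharpoonup\phi$ in $L^2((0,T)\times\T)$, changing variables against a continuous test function shows that $\phi_n\circ h_n^{\pm1}\rightharpoonup\phi\circ h^{\pm1}$. This identifies the limits in \eqref{gs}, and hence that of $g_3(0)$. Finally, $\tilde\rho$ and $\tilde u$ are continuous, so their compositions with $X_n(0)$ converge uniformly, and so does $\cN_0(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmNL}}
\emph{Step 1. The fixed point.} Compose the maps of Lemma \ref{nonlin} and Proposition \ref{propinh}. Choose first $R$ and then $\varepsilon$ so small that the composition sends $\mathbb B_R$ into itself. The set $\mathbb B_R$ is convex, and is compact and metrizable for the weak topology. The Schauder--Tychonoff theorem gives a fixed point $U$, with a control $f$ and a constant $m_0$. Since $U(T)=0$, the first equation of \eqref{inh} gives $r=-\br\dv\eta$.

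\emph{Step 2. The equations.} On $\Gamma_1$ we have $u_2=w\circ h+u_1(\pa_x\beta)\circ h$, that is, $\pa_t(\eta_2-\beta\circ h)=0$. Both terms vanish at $t=T$, so $\eta_2=\beta\circ h$ on $\Gamma_1$. Thus $X(t)$ maps $\Gamma_1$ onto the graph of $1+\beta(t)$, and it maps $\Gamma_0$ onto itself. It is therefore a diffeomorphism from $\Omega$ onto $\Omega_{\beta(t)}$.

For $(x,z)\in\Omega$, define the Eulerian density, velocity and force at the point $X(t,x,z)+\bu te_1$ to be the values of $\br/J$, $\bu e_1+u$ and $f/J$ at $(t,x,z)$. Take $\cT_{-t}\beta$ as the displacement of the beam. The continuity equation holds because the density times $J$ is constant. By \eqref{gs}, the remaining equations of \eqref{NL}--\eqref{force} are those of \eqref{inh}.

The stated regularity follows from $U\in\mathbb E$, the embedding $Y^1\subset C(\overline\Omega)$ and the chain rule. The force is supported within distance $CR$ of $\operatorname{supp}\chi$, hence in $\widetilde\omega$ if $R$ was chosen small enough. At time $T$ we have $X=\mathrm{id}$ and $U=0$, so the target is reached.

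\emph{Step 3. The initial state.} The beam has the prescribed initial values by \eqref{ini}. Since $X(0)$ maps $\Gamma_1$ onto the graph of $1+\beta_0$, the compatibility condition on $u_0$ gives
\[
u_2^*=w^0\circ h(0)+u_1^*\,(\pa_x\beta_0)\circ h(0)\quad\text{on }\Gamma_1 .
\]
As $u_1(0)=u_1^*$, the right side equals $w^0+g_3(0)$. So the correction in \eqref{ini} vanishes and $u(0)=u^*$.

For the density, $\br/J(0)=\br+r(0)+\cN_0(0)=\rho_0\circ X(0)+m_0$. Multiplying by $J(0)$ and integrating over $\Omega$ gives
\[
\br\,|\Omega|=\int_{\Omega_{\beta_0}}\rho_0+m_0\,|\Omega_{\beta_0}| .
\]
The assumption on the mass forces $m_0=0$. Hence the initial density is $\rho_0$.\qed

\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{kalman}}\label{appK}
All vectors in this subsection lie in $\PP_k\HH_0$, and a function on $\T$ is identified with its $k$-th Fourier coefficient. The sign $\lesssim$ allows a factor $C(1+|k|)^m$. We write $q_0,q_1$ for the symbols of $Q_0,Q_1$.

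\subsubsection{Case I}
Write $\cA^j\Phi=(r^{(j)},u^{(j)},\beta^{(j)},w^{(j)})$, omitting the index when $j=0$. Let $\mathfrak s=\sum_{j\le3}\|\cC\cA^j\Phi\|$.

Let $j\in\{0,1\}$. We have $\br\nabla\dv u^{(j)}=-\nabla r^{(j+1)}$. The integral of $\dv u^{(j)}$ against a fixed test function of integral one is $O(\|u^{(j)}\|)$. Poincar\'e's inequality therefore gives $\|\dv u^{(j)}\|\lesssim\mathfrak s$. Integrating $\pa_zu_2^{(j)}=\dv u^{(j)}-iku_1^{(j)}$ in $z$ gives $|w^{(j)}|\lesssim\mathfrak s$.

Next, $u-\cR w\in D(L_0)$ and $\LL u=\br u^{(1)}+p\nabla r$, so $\|u\|_{H^2}\lesssim\mathfrak s$. The last component of $\cA\Phi$ now gives
\[
\big|\,p\,r|_{\Gamma_1}-q_0\beta\,\big|\lesssim\mathfrak s .
\]
If $k\ne0$, then $\|r\|_{H^1}\le C\|\nabla r\|$ and $|q_0|\ge\bu|k|^3$, so $|\beta|\lesssim\mathfrak s$. If $k=0$, then $q_0=0$, so $r$ is controlled by its trace and its gradient. In that case $\beta$ is controlled through $\mathfrak m(\Phi)=0$.

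\subsubsection{Case II}
Let $[U]_n\in[0,\infty]$ be the smallest constant such that
\[
|(\Phi,U)|\le[U]_n\sum_{j=0}^n\|B^*A^{*j}\Phi\|\qquad\text{for all }\Phi\in\PP_k\HH_0\cap\textstyle\bigcap_jD(A^{*j}).
\]
It suffices to prove $[U]_3\lesssim\|U\|$ for all $U$, and then to take $U=\Phi$. The quantity $[U]_n$ is subadditive and homogeneous in $U$, and nonincreasing in $n$. It satisfies
\[
[(0,u,0,0)]_0\le\br\|u\|,\qquad [AU]_{n+1}\le[U]_n\quad\text{for }U\in D(A).
\]
Applying these rules to $(0,y,0,0)$ with $y\in D(L_0)$, we get
\begin{equation}\label{first}
\big[(-\br\dv y,0,0,F(0,y))\big]_1\le C\|y\|_{H^2}.
\end{equation}
The choice $y=-\br^{\,-1}\nabla\Delta_{\rm N}^{-1}r$ produces any mean zero function $r$ as first component.

\emph{Suppose $bk\ne0$.} The field $y=(\pi\cos\pi z,-ik\sin\pi z)e^{ikx}$ belongs to $D(L_0)$, has zero divergence, and satisfies $F(0,y)=-i\pi bk$. So $[(0,0,0,1)]_1\lesssim1$. With \eqref{first}, this gives $[U]_1\lesssim\|U\|$ whenever $\beta=0$. In particular this holds for $W=(0,\cR e^{ikx},0,1)\in D(A)$. The vector $AW$ has third component $1$, and $[AW]_2+\|AW\|\lesssim1$. Hence $[U]_2\lesssim\|U\|$ for all $U$.

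\emph{Suppose $bk=0$.} Define
\[
\Xi U=(\beta,\xi)\in\mathbb C^2,\qquad \xi=w-\tfrac\nu\br\,r|_{\Gamma_1}.
\]
If $\Xi U=0$, then $r$ has mean zero. Up to its velocity component, $U$ is then the vector in \eqref{first} with $y=-\br^{\,-1}\nabla\Delta_{\rm N}^{-1}r$. So $[U]_1\lesssim\|U\|$ on $\ker\Xi$. For $U\in D(A)$ the trace of $\dv u$ cancels in $\Xi AU$, and we find
\begin{equation}\label{Xi}
\Xi AU=\big(w,\ (\kappa-q_1)w-q_0\beta-\kappa\xi\big).
\end{equation}
Any triple $(\beta,\xi,w)$ is attained by some $U\in D(A)$ with $\|U\|_{D(A)}\lesssim|(\beta,\xi,w)|$. Indeed, take $u=\cR w$ and $r$ affine in $z$, with the required trace and, if $k=0$, the required mean.

Let $W_1$ and $W_2$ correspond to the triples $(0,0,1)$ and $(1,\kappa-q_1,0)$. Then $W_1$ and $W_2-AW_1$ lie in $\ker\Xi$. Therefore $[W_2]_2+[AW_2]_3\lesssim1$. By \eqref{Xi}, $\Xi AW_2=(0,-d_k)$, where
\[
d_k=\kappa^2-\kappa q_1+q_0=\kappa^2-\kappa k^2+k^4-\bu^2k^2+i\bu k(2\kappa-k^2).
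\]
This number vanishes exactly when $k^2=2\kappa$ and $\bu^2=3\kappa/2$. It tends to infinity with $|k|$, and $d_0=\kappa^2$. For non-resonant parameters, $|d_k|$ is thus bounded below on the set of $k$ with $bk=0$. Every $U$ is then a combination of $W_2$, $AW_2$ and an element of $\ker\Xi$, with coefficients and remainder of size $\lesssim\|U\|$. This gives $[U]_3\lesssim\|U\|$.\qed

\begin{remark}\label{remres}
Assume \eqref{res} and let $k=\sqrt{2\kappa}$, so that $d_k=0$. Define $\Theta(U)=\xi-(\kappa-q_1)\beta$, where $(\beta,\xi)=\Xi\PP_kU$. This is a nonzero bounded functional on $\HH_0$. It satisfies $\Theta B=0$, and \eqref{Xi} gives $\Theta A=-\kappa\Theta$. In the moving frame, $\Theta(U(t))=e^{-\kappa t}\Theta(U(0))$ for every force. So null controllability fails in every time, even when $\omega=\Omega$.
\end{remark}

\subsection{A lemma on compositions}

\begin{lem}\label{comp}
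Let $\|h-\mathrm{id}\|_{H^{5/2}(\T)}\le\delta$, with $\delta$ small enough. Then composition with $h$ or $h^{-1}$ is uniformly bounded on $H^1(\T)$, and
\[
\|\phi\circ h-\phi\|_{H^{j-1/2}}\le C\delta^{1/2}\|\phi\|_{H^j}\quad(j=1,2,3),\qquad
\|\phi\circ h^{-1}-\phi\|_{H^1}\le C\delta^{1/2}\|\phi\|_{H^{3/2}} .
\]
\end{lem}

\begin{proof}
Let $K_h\phi=\phi\circ h-\phi$. By the chain rule $K_h$ is uniformly bounded on $L^2$, $H^1$ and $H^2$. Integrating $\phi'$ along $\mathrm{id}+s(h-\mathrm{id})$, $0\le s\le1$, gives $\|K_h\phi\|_{L^2}\le C\delta\|\phi\|_{H^1}$. The identity
\begin{equation}\label{Kh}
(K_h\phi)'=K_h\phi'+(h'-1)\,\phi'\circ h
\end{equation}
then gives $\|K_h\phi\|_{H^1}\le C\delta\|\phi\|_{H^2}$. Interpolation proves the cases $j=1,2$. The case $j=3$ follows from $j=2$ and \eqref{Kh}, because $H^{3/2}(\T)$ is an algebra.

The bounds from $H^1$ to $H^1$ and from $H^2$ to $H^1$ use only $\|h-\mathrm{id}\|_{C^1}\le C\delta$, so they also hold for $h^{-1}$. Interpolating between them gives the last estimate.
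\end{proof}

\end{document}
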